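\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\Hd}{{\mathbb{H}^d}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\lF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{A short proof of the quenched path limit for tilted Brownian motion in Poissonian potentials on $\mathbb{H}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abert, Arras and Kim proved that Brownian motion on $\Hd$, tilted by a non-negative factor of a Poisson point process with sup norm below $(d-1)^2/8$, almost surely has a path limit. We give an elementary proof of this theorem. It only needs the potential to be bounded, with \emph{mean} below $(d-1)^2/8$.

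The proof uses no Fock space, representation theory or perturbation theory, and no spectral theorem. We divide the survival probability by its expectation and show, by the Cauchy--Schwarz inequality, that the time increments of this ratio contract in $L^2$. The ratio therefore has bounded variation in time, and its limit defines the Q-process.
\end{abstract}

\section{Introduction}

Let $(X_t)_{t\geq 0}$ be Brownian motion on the hyperbolic space $\Hd$, $d\geq 2$, and write $\bP^x$ and $\bE^x$ for its law and expectation when $X_0=x$. A bounded potential $V\colon\Hd\to[0,\infty)$ gives rise to the \emph{tilted path measures}
\[
\frac{\dd\bQ_T^x}{\dd\bP^x}=\frac{e^{-A_T}}{Z_T(x)},
\qquad
A_T=\int_0^T V(X_s)\,\dd s,
\qquad
Z_T(x)=\bE^x\bigl[e^{-A_T}\bigr].
\]
If the particle is killed at rate $V$, then $Z_T(x)$ is its probability of being alive at time $T$, and $\bQ_T^x$ is its law given that event. The weak limit of $\bQ^x_T$ as $T\to\infty$, if there is one, is the \emph{Q-process} of $V$.

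On a compact manifold the Q-process is obtained from the ground state of $-\frac12\Delta+V$. On $\Hd$ a ground state need not exist. Nevertheless, Abert, Arras and Kim \cite[Theorem~1]{AAK} showed that the Q-process exists almost surely when $V=V_\omega$ is a continuous factor of a Poisson point process $\omega$ and $\|V_\omega\|_\infty<\lambda$. Here and throughout,
\[
\lambda:=\frac{(d-1)^2}{8}.
\]
Our aim is a short proof of their theorem, in the following form. We write $\dE$ for the expectation over $\omega$ and fix a base point $o\in\Hd$.

\begin{theorem}\label{thm:main}
Let $\omega$ be a homogeneous Poisson point process (PPP) on $\Hd$, and let $V_\omega\colon\Hd\to[0,\infty)$ be a bounded factor of $\omega$ such that
\begin{equation}\label{eq:mean}
\overline V:=\dE\, V_\omega(o)<\lambda .
\end{equation}
Then for a.e.\ $\omega$ there is a positive $C^1$ function $\varphi_\omega$ on $\Hd$ such that, for all $x\in\Hd$, the measures $\bQ_T^x$ converge to the law of the diffusion with generator
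\[
\tfrac12\Delta+\nabla\log\varphi_\omega\cdot\nabla
\]
started at $x$. The convergence holds in total variation on every bounded time interval, and hence weakly.
\end{theorem}

Factors are recalled in Definition~\ref{def:factor}. The bound $\|V_\omega\|_\infty<\lambda$ implies \eqref{eq:mean}, and the generator does not depend on $x$, so Theorem~\ref{thm:main} contains \cite[Theorem~1]{AAK}. The weaker hypothesis is a by-product of the proof. For example, if $\omega$ has intensity $\nu$, the potential $V_{\max}\mathbf 1_{\{\dist(x,\omega)<r\}}$ has mean $V_{\max}(1-e^{-\nu\vol B(o,r)})$, so traps of any finite height are allowed when $\nu$ is small. We do not treat hard obstacles, or the periodic approximation results of \cite{AAK}.

The proof in \cite{AAK} first builds a ground state on the space of configurations. It defines a foliated Laplacian from the Casimir operator, and finds its spectrum by decomposing the Fock representation of the PPP \cite{LP} under the isometry group. Analytic perturbation theory then produces the ground state, and the convergence of $Z_T$ is deduced from it. We keep the central insight of \cite{AAK}, that one should use the spectral gap on the space of configurations, but we prove convergence directly. Set
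\[
m(T)=\dE\, Z_T(o),\qquad W_T(x)=\frac{Z_T(x)}{m(T)}.
\]

\begin{theorem}\label{thm:var}
Under the assumptions of Theorem~\ref{thm:main}, let $a$ be a constant with $V\leq a$, and let $N(x)$ be the total variation of $T\mapsto W_T(x)$ on $[0,\infty)$. Then
\[
\dE\, N(x)\leq\frac{a}{\lambda-\overline V}\qquad\text{for every }x\in\Hd.
\]
\end{theorem}

The increments of $W_T$ have mean zero, so the spectral gap of the \emph{unperturbed} heat semigroup applies to them. Renormalizing creates an extra term, but this term has a favorable sign because $m$ is log-convex. This observation replaces the perturbation theory. Theorem~\ref{thm:var} gives both almost sure convergence in continuous time and an integrable majorant, so Theorem~\ref{thm:main} follows by dominated convergence.

The other ingredients have known sources. For the spectral gap we adapt the argument of Backhausz, Szegedy and Vir\'ag \cite{BSV} for factors of i.i.d.\ on regular trees. The monotonicity of the quotients $m(T+\tau)/m(T)$ goes back to Schwarz's method of successive approximations \cite{Schwarz}. Dividing a partition function by its mean, and proving positivity of the limit by a zero--one law, is standard for directed polymers \cite{Bolthausen,CY}. There the potential is refreshed in time and the ratio is a martingale; for our static potential, Theorem~\ref{thm:var} takes the place of martingale convergence. The final passage from $Z_T$ to path measures is the usual penalization argument, see \cite{RVY}. Apart from textbook facts, the only result we use without proof is an upper bound on the heat kernel of $\Hd$.

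\section{Preliminaries}

\paragraph{Hyperbolic space.}
Let $G$ be the group of orientation-preserving isometries of $\Hd$. Any two points are exchanged by an element of $G$, namely a half-turn about their midpoint. We write $\dd y$ for the volume measure, $P_t$ for the semigroup of Brownian motion, with generator $\frac12\Delta$, and $p_t(x,y)$ for its kernel. We have $P_t1=1$, and $p_t(x,y)$ is a positive continuous function of $t>0$ and $r=\dist(x,y)$. By Davies and Mandouvalos \cite[Theorem~3.1]{DM},
\[
p_t(x,y)\leq C_d\, t^{-\frac d2}(1+r)(1+r+t)^{\frac{d-3}{2}}
\exp\Bigl(-\lambda t-\frac{(d-1)r}{2}-\frac{r^2}{2t}\Bigr).
\]
We need two consequences. First, for every $R>0$,
\begin{equation}\label{eq:return}
\bP^o\bigl(\dist(o,X_t)\leq R\bigr)\leq C_R\,e^{-\lambda t}\qquad(t\geq0).
\end{equation}
Second, for every $t>0$ and $R>0$,
\begin{equation}\label{eq:dom}
p_t(x,y)\leq C_{t,R}\,w(y)\qquad(x\in B(o,R),\ y\in\Hd),
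\end{equation}
where $w(y)=e^{-d\cdot\dist(o,y)}$. The weight $w$ is integrable, since spheres of radius $r$ have area $O(e^{(d-1)r})$.

\paragraph{Brownian motion among soft traps.}
For a Borel potential $0\leq V\leq a$, put
\[
S_tf(x)=\bE^x\bigl[e^{-A_t}f(X_t)\bigr]=\int k_t(x,y)f(y)\,\dd y,
\]
where $k_t(x,y)=p_t(x,y)\,\bE^x[e^{-A_t}\mid X_t=y]$ is defined using the Brownian bridge. Thus $Z_t=S_t1$, and $S_{s+t}=S_sS_t$ by the Markov property. Time reversal of the bridge and the bounds on $V$ give
\begin{equation}\label{eq:kernel}
k_t(x,y)=k_t(y,x),\qquad e^{-at}p_t\leq k_t\leq p_t.
\end{equation}

\paragraph{The Doob transform.}
Let $(\lF_t)$ be the canonical filtration on the path space $C(\dR_{\geq0},\Hd)$. The next lemma is standard, and serves only to identify the limit as a diffusion.

\begin{lemma}\label{lem:doob}
Let $\rho\in\dR$, and let $\varphi\colon\Hd\to(0,\infty)$ be a Borel function with $\int\varphi w<\infty$ and $\varphi=e^{\rho t}S_t\varphi$ for all $t>0$. Then $\varphi$ is $C^1$, and the densities
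\[
\frac{\dd\bQ^x}{\dd\bP^x}\Big|_{\lF_t}=M_t:=e^{\rho t-A_t}\frac{\varphi(X_t)}{\varphi(X_0)}
\]
define a diffusion $(\bQ^x)_{x\in\Hd}$ with generator $\frac12\Delta+\nabla\log\varphi\cdot\nabla$.
\end{lemma}

\begin{proof}
The function $P_t\varphi$ is continuous by \eqref{eq:dom}, and $|\log\varphi-\log P_t\varphi|\leq(a+|\rho|)t$ by \eqref{eq:kernel}. So $\varphi$ is continuous, and $M$ is a continuous multiplicative functional of mean one, hence a martingale. It defines probability measures $\bQ^x$ on continuous paths, which inherit the strong Markov property by optional stopping.

If $h$ is continuous and compactly supported, with bounded distributional Laplacian, then It\^o's formula and mollification give
\[
S_th-h=\int_0^tS_s\bigl(\tfrac12\Delta h-Vh\bigr)\,\dd s.
\]
Integrating this against $\varphi$ and using the symmetry of $k_s$, we get $\frac12\Delta\varphi=(V-\rho)\varphi$ in distributions. Hence $\varphi\in C^1$ by elliptic regularity. The semigroup of $(\bQ^x)$ is $f\mapsto e^{\rho t}\varphi^{-1}S_t(\varphi f)$. Taking $h=\varphi f$ with $f\in C_c^\infty(\Hd)$ shows that its generator sends $f$ to
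\[
\varphi^{-1}\bigl(\tfrac12\Delta-V+\rho\bigr)(\varphi f)=\tfrac12\Delta f+\nabla\log\varphi\cdot\nabla f.\qedhere
\]
\end{proof}

\subsection{The space of configurations}

Let $\Omega$ be the space of locally finite subsets of $\Hd$, and let $\mu$ be the law of a PPP whose intensity is a constant multiple of the volume. We use two properties of $\mu$: it is $G$-invariant, and the restrictions of $\omega$ to disjoint Borel sets are independent.

\begin{definition}\label{def:factor}
A \emph{factor} of the PPP is a measurable function $(\omega,x)\mapsto F_\omega(x)$ on $\Omega\times\Hd$ such that $F_{g\omega}(gx)=F_\omega(x)$ for all $g\in G$. It is \emph{bounded} if it is bounded on $\Omega\times\Hd$.
\end{definition}

A factor is determined by the function $\omega\mapsto F_\omega(o)$, which is invariant under the stabilizer of $o$. So the bounded factors are exactly the factors of \cite[Definition~2.1]{AAK}. We usually drop $\omega$ from the notation. The law of $F(x)$ does not depend on $x$, and we call $\dE F(o)$ the \emph{mean} of $F$. For bounded factors we set
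\[
\langle F,H\rangle=\dE\bigl[F(o)H(o)\bigr],\qquad\|F\|=\langle F,F\rangle^{1/2}.
\]
From now on $V$ is a factor with $0\leq V\leq a$.

\section{Foliated Brownian motion}

Since $k_t^{g\omega}(gx,gy)=k_t^\omega(x,y)$, the operators $P_t$ and $S_t$, applied for each $\omega$ separately, map bounded factors to bounded factors. This action of $P_t$ is the foliated Brownian motion used in \cite{AAK}, but we need nothing from the theory of foliations. Jensen's inequality gives $\|P_tF\|\leq\|F\|$.

\begin{lemma}\label{lem:sym}
For bounded factors $F$ and $H$ we have $\langle F,S_tH\rangle=\langle S_tF,H\rangle$. The same holds for $P_t$.
\end{lemma}

\begin{proof}
Applying to $\omega$ an element of $G$ that exchanges $o$ and $y$, we get
\[
\dE\bigl[F(o)\,k_t(o,y)\,H(y)\bigr]=\dE\bigl[F(y)\,k_t(y,o)\,H(o)\bigr].
\]
Now use the symmetry of $k_t$ and integrate over $y$. For $P_t$, take $V=0$.
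\end{proof}

\begin{theorem}[Spectral gap of the PPP]\label{thm:gap}
Every bounded factor $F$ of mean zero satisfies $\|P_tF\|\leq e^{-\lambda t}\|F\|$ for all $t\geq0$.
\end{theorem}

\begin{remark}
This is the part of \cite[Theorem~4]{AAK} that we need; for discrete groups see \cite{LN}. The proof follows that of \cite[Theorem~2.2]{BSV}, with repeated squaring in place of the spectral theorem.
\end{remark}

\begin{proof}
Let $F^R(x)$ be the average of $F(x)$ over a resampling of $\omega$ outside $B(x,R)$. This is a bounded factor of mean zero, and $\|F^R-F\|\to0$ as $R\to\infty$ by martingale convergence. As $P_t$ is a contraction, we may therefore assume that $F(x)$ depends only on $\omega\cap B(x,R)$, and that $\|F\|=1$.

Then $\dE[F(o)F(y)]$ is at most $1$, and by independence it vanishes when $\dist(o,y)>2R$. By Lemma~\ref{lem:sym} and \eqref{eq:return},
\[
f(t):=\|P_tF\|^2=\langle F,P_{2t}F\rangle
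\leq\bP^o\bigl(\dist(o,X_{2t})\leq2R\bigr)\leq Ce^{-2\lambda t}.
\]
By Cauchy--Schwarz, $f(t)^2\leq\|P_{2t}F\|^2=f(2t)$. Hence
\[
f(t)\leq f(2^jt)^{2^{-j}}\leq C^{2^{-j}}e^{-2\lambda t},
\]
and we let $j\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first record three properties of the function $m$, which is positive, continuous and non-increasing. By Lemma~\ref{lem:sym},
\begin{equation}\label{eq:moments}
\langle Z_s,Z_t\rangle=\langle1,S_{s+t}1\rangle=m(s+t).
\end{equation}
Cauchy--Schwarz then gives $m(s+t)^2\leq m(2s)m(2t)$, so \emph{$\log m$ is convex}. Finally, $e^{-A_t}\geq1-A_t$ gives
\begin{equation}\label{eq:lower}
m(t)\geq1-\overline Vt.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Fix a time step $\tau>0$. By \eqref{eq:kernel}, every bounded factor $F$ satisfies $|S_\tau F-e^{-a\tau}P_\tau F|\leq(1-e^{-a\tau})P_\tau|F|$. If $F$ has mean zero, Theorem~\ref{thm:gap} yields
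\begin{equation}\label{eq:beta}
\|S_\tau F\|\leq\beta\|F\|,\qquad
\beta:=1-e^{-a\tau}(1-e^{-\lambda\tau})=1-\lambda\tau+O(\tau^2).
\end{equation}
For $n\geq0$ put
\[
m_n=m(n\tau),\qquad c_n=\frac{m_{n+1}}{m_n},\qquad u_n=W_{n\tau},\qquad v_n=u_{n+1}-u_n.
\]
Each $v_n$ is a bounded factor of mean zero. Since $\log m$ is convex, $c_n$ is non-decreasing, so \eqref{eq:moments} gives
\[
\langle u_n,v_n\rangle=\frac{m_{2n+1}}{m_nm_{n+1}}-\frac{m_{2n}}{m_n^2}
=\frac{m_{2n}}{m_nm_{n+1}}\,(c_{2n}-c_n)\geq0.
\]
From $S_\tau u_n=c_nu_{n+1}$ we get, for $n\geq1$,
\[
S_\tau v_{n-1}=c_nv_n+(c_n-c_{n-1})u_n.
\]
Take the inner product with $v_n$. The last term contributes a non-negative amount, so by \eqref{eq:beta}
\[
c_0\|v_n\|^2\leq c_n\|v_n\|^2\leq\langle S_\tau v_{n-1},v_n\rangle\leq\beta\|v_{n-1}\|\,\|v_n\|.
\]
Thus $\|v_n\|\leq(\beta/c_0)^n\|v_0\|$. Also $\|v_0\|=\|Z_\tau-c_0\|/c_0\leq a\tau/c_0$, because both $Z_\tau$ and $c_0=m(\tau)$ lie in $[1-a\tau,1]$. By \eqref{eq:lower} and \eqref{eq:beta}, we have $c_0-\beta\geq(\lambda-\overline V)\tau-O(\tau^2)$, which is positive for small $\tau$. Summing the geometric series,
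\[
\dE\sum_{n\geq0}\bigl|W_{(n+1)\tau}(x)-W_{n\tau}(x)\bigr|
\leq\sum_{n\geq0}\|v_n\|
\leq\frac{a\tau}{c_0-\beta}
\leq\frac{a}{\lambda-\overline V-O(\tau)}.
\]
Now take $\tau=2^{-j}$ and let $j\to\infty$. Since $T\mapsto W_T(x)$ is continuous, the sum on the left increases to $N(x)$. Monotone convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The slopes of the convex, non-increasing function $\log m$ increase to a limit $-\rho\leq0$. Hence $m(T)/m(T+t)\to e^{\rho t}$ as $T\to\infty$, for every $t\geq0$.

Consider the $[0,\infty]$-valued factor $\varphi=\limsup_{n}W_n$, where $n$ runs over the integers. We have $0\leq W_T\leq1+N$, and $W_T(y)\to\varphi(y)$ whenever $N(y)<\infty$. By Theorem~\ref{thm:var} and dominated convergence, $\varphi$ has mean one. By Theorem~\ref{thm:var} and Fubini's theorem, a.e.\ $\omega$ satisfies
\begin{equation}\label{eq:good}
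\int\bigl(1+N(y)\bigr)\,w(y)\,\dd y<\infty.
\end{equation}
For such an $\omega$, we have $W_T(y)\to\varphi(y)$ for a.e.\ $y$. By \eqref{eq:dom}, \eqref{eq:kernel} and dominated convergence, for \emph{every} $x\in\Hd$ and $t>0$,
\[
W_{T+t}(x)=\frac{m(T)}{m(T+t)}\int k_t(x,y)W_T(y)\,\dd y
\xrightarrow[T\to\infty]{}e^{\rho t}S_t\varphi(x)<\infty.
\]
Therefore, at every point of $\Hd$,
\begin{equation}\label{eq:limit}
\lim_{T\to\infty}W_T=\varphi=e^{\rho t}S_t\varphi\qquad(t>0).
\end{equation}

Next we show that $\varphi$ is positive. The event $E$ that $\varphi_\omega$ vanishes a.e.\ on $\Hd$ is $G$-invariant. So $\mathbf 1_E-\mu(E)$ is a factor of mean zero that is fixed by $P_t$, and Theorem~\ref{thm:gap} forces $\mu(E)\in\{0,1\}$. Since $\varphi$ has mean one, $\mu(E)=0$. Fix $\omega\notin E$ satisfying \eqref{eq:good}. As $k_t>0$, equation \eqref{eq:limit} shows that $\varphi>0$ everywhere. Lemma~\ref{lem:doob} now provides the diffusion $(\bQ^x)$ with the required generator.

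Finally, let $x\in\Hd$ and $0<t\leq T$. By the Markov property and \eqref{eq:limit},
\[
\frac{\dd\bQ_T^x}{\dd\bP^x}\Big|_{\lF_t}
=e^{-A_t}\,\frac{m(T-t)}{m(T)}\,\frac{W_{T-t}(X_t)}{W_T(x)}
\xrightarrow[T\to\infty]{}
e^{\rho t-A_t}\frac{\varphi(X_t)}{\varphi(x)}
=\frac{\dd\bQ^x}{\dd\bP^x}\Big|_{\lF_t}
\]
along every path. These are probability densities, so Scheff\'e's lemma shows that $\bQ_T^x\to\bQ^x$ in total variation on $\lF_t$. As $t$ is arbitrary, $\bQ_T^x\to\bQ^x$ weakly on $C(\dR_{\geq0},\Hd)$.
\end{proof}

\begin{remark}
Independence was used only in Theorem~\ref{thm:gap}. Theorems~\ref{thm:main} and~\ref{thm:var} therefore hold, with $\lambda'$ in place of $\lambda$, for any $G$-invariant random environment that satisfies Theorem~\ref{thm:gap} with a rate $\lambda'>0$. The corresponding extension under a sup norm bound is noted in \cite{AAK}.
\end{remark}

\end{document}
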